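\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{prf}{\noindent{\it Proof}\ }{\hfill$\Box$\medskip}
\newenvironment{prfn}[1]{\noindent{\it Proof of #1}\ }{\hfill$\Box$\medskip}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\up}{\upsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\res}{\mathop{\mathrm{res}}\nolimits}
\newcommand{\Res}{\mathop{\mathrm{Res}}\nolimits_K}

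\begin{document}
\title{A Normal Form for Infinite-dimensional Frobenius Manifolds
Underlying $2+1$ Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the semisimple infinite-dimensional Frobenius manifolds whose
spectrum consists of analytic circles and points in general position, and which
underlie a genuinely nonlinear $2+1$ system with irreducible dispersion curve.
Every such manifold has a superpotential, a meromorphic function on the
dispersion curve that jumps along the circles. Formal germs of these manifolds
correspond bijectively to superpotentials equipped with a kernel satisfying
explicit residue conditions. We also show that every finite Coxeter group occurs
among the Frobenius submanifolds obtained when the jumps vanish, and that $F_4$,
$H_4$, $E_6$, $E_7$, $E_8$ require curves of genus at least $1$, $1$, $4$, $6$, $9$.
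\end{abstract}

\section{Introduction}

Dubrovin \cite{Du} introduced Frobenius manifolds as the geometry behind the
associativity equations of two-dimensional topological field theory. In finite
dimension they govern a large class of integrable hierarchies with one spatial
variable. This paper determines the infinite-dimensional Frobenius manifolds that
play the same role for dispersionless systems with two spatial variables.

A \emph{Frobenius manifold} of charge $d$ is a complex manifold $M$ whose tangent
spaces carry a commutative associative product $c(X,Y)=XY$ with unity $e$ and an
invariant nondegenerate inner product $\la\ ,\ \ra$, such that:
\begin{description}
\item[(F1)] the inner product has a flat Levi-Civita connection $\nabla$, and
$\nabla e=0$;
\item[(F2)] $\la(\nabla_Wc)(X,Y),Z\ra$ is symmetric in its four arguments;
\item[(F3)] a vector field $E$ is given with $\nabla\nabla E=0$, $\Lie_Ec=c$ and
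$\Lie_E\la\ ,\ \ra=(2-d)\la\ ,\ \ra$.
\end{description}
We call a vector field $X$ a \emph{flow} if
\begin{equation}\label{flow}
\nabla_YX=Y\,\nabla_eX\quad\text{for all }Y.
\end{equation}
It defines the system $\p_st=X\,\p_xt$ for a loop $t(x)$ in $M$. All equations of
the principal hierarchy are of this kind. For flows $X_a,X_b$ the $1$-form
$\la X_aX_b,\cdot\,\ra$ is closed. Its primitives $\Om_{ab}$ are the second
logarithmic derivatives of the tau function.

The first infinite-dimensional example is due to Carlet, Dubrovin and Mertens
\cite{CDM}. It belongs to the dispersionless 2D Toda hierarchy. Wu and Xu
\cite{WX} constructed manifolds $\mathcal M_{m,n}$ for the two-component BKP
hierarchy, and found in them the Frobenius manifolds of Coxeter types B and D.
Further examples belong to the KP equation \cite{Rai}, to the Toda hierarchy
\cite{WZ}, and to the extended KP and genus zero Whitham hierarchies
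\cite{MWZ1,MWZ2}. The case of higher genus is raised in \cite{Ma}. All these
examples were built for hierarchies known in advance. At the end of \cite{WX}
Wu and Xu asked for a normal form of the Frobenius manifolds underlying $2+1$
systems (see also \cite{WZ}), and for examples containing the other Coxeter
groups. We answer both questions for the following class of manifolds.

Let $K=K^1\cup K^0\subset\C$ be a disjoint union of a nonempty finite union $K^1$
of oriented circles and a finite set $K^0$. Let $A$ be the algebra of complex
functions on $K$ that are real analytic on $K^1$.

\begin{defn}\label{d:spec}
A Frobenius manifold $M$ has \emph{spectrum} $K$ if the algebras $T_tM$ are
identified with $A$, holomorphically in $t$, and $\la X,Y\ra=\int XY\eta$, where
\[
\int F\eta=\frac1{2\pi i}\oint_{K^1}F\eta+\sum_{p\in K^0}F(p)\,\eta_p
\]
for a nowhere vanishing analytic $1$-form $\eta$ on $K^1$ and numbers
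$\eta_p\ne0$, both depending holomorphically on $t$.
\end{defn}

Here $M$ is an open subset of a locally convex space. We differentiate only along
finite-dimensional holomorphic families, and the words \emph{open} and
\emph{holomorphic} are tested on such families. Definition~\ref{d:spec} expresses
semisimplicity in the sense of \cite{CDM}. The need for the set $K^0$ was pointed
out in \cite{CH}.

\begin{defn}\label{d:21}
Such a manifold \emph{underlies a $2+1$ system} if it has flows $X_1,X_2$ with
\begin{equation}\label{disp}
P_t(X_1,X_2)=0\quad\text{in }T_tM,
\end{equation}
where $P_t(x_1,x_2)$ is an irreducible polynomial of constant degree at least $2$,
holomorphic in $t$. We also require general position: $(X_1,X_2)$ embeds $K$ in
the smooth part of the \emph{dispersion curve} $P_t=0$, and no line is tangent to
this curve at two points of $K^0$.
\end{defn}

This covers the usual meanings of the phrase. Suppose that functions
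$f=(f^1,\dots,f^N)$ on $M$ obey a quasilinear system
$\mathsf A_0f_x+\mathsf A_1f_y+\mathsf A_2f_s=0$ along all solutions of the two
flows. Then $(\mathsf A_0+X_1\mathsf A_1+X_2\mathsf A_2)\,\mathrm{grad}f=0$, so the
determinant vanishes wherever $\mathrm{grad}f$ does not. Likewise a Hirota type
equation $\Phi(\Om_{ab})=0$, with $a,b\in\{0,1,2\}$ and $X_0=e$, gives the conic
$\sum(\p\Phi/\p\Om_{ab})X_aX_b=0$. We assume no Lax representation and no
homogeneity of the flows.

We now turn to the results. Let $C=C_t$ be the compact Riemann surface of the
dispersion curve, and regard $K$ as a subset of $C$. In a formula evaluated at a
point $p$ we write $\Delta F=F-F(p)$.

\begin{thm}\label{t:ker}
Let $M$ underlie a $2+1$ system. At each $t\in M$ there is a unique symmetric
rational function $\beta$ on $C\times C$ such that, for $p\in K$,
\begin{equation}\label{ker}
(\nabla_Wc)(X,Y)(p)=-\int\beta_p\,\Delta W\,\Delta X\,\Delta Y\,\eta,
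\qquad \beta_p=\beta(p,\cdot).
\end{equation}
Its poles lie on the diagonal, where the order is at most two, and on fibres
$\{s\}\times C$ and $C\times\{s\}$ with $s\notin K$.
\end{thm}

For $p\in K^0$ the term of the integral at $p$ itself is omitted. In a local
coordinate write $\beta(p,q)=\kappa(p)(p-q)^{-2}+\cdots$. We call the system
\emph{genuinely nonlinear} if $\kappa$ has no zeros on $K$. By \eqref{g} below,
away from flexes this is Lax's condition that $P_t$ change in the characteristic
direction. Put
\[
\om^2=\dd p^2/\kappa(p),\qquad B(p,q)=\beta(p,q)\,\om(p)\,\om(q).
\]
These differentials live on a double cover of $C$. Let $\Sigma\subset C\setminus K$
be the finite set of poles and branch points of $\om$ and of $B(\cdot,q)$, apart
from the pole at $q$. Boundary values on the left and on the right of $K^1$ are
marked by $+$ and $-$.

\begin{defn}\label{d:dat}
A \emph{spectral datum} $(C,K,\beta,\xi,\up)$ of charge $d$ consists of:
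\begin{description}
\item[(D1)] a compact connected Riemann surface $C$, a finite disjoint union
$K\subset C$ of analytic circles and points, and a symmetric rational function
$\beta$ with poles as in Theorem~\ref{t:ker} and with $\kappa\neq0$ on $K$;
\item[(D2)] holomorphic vector fields $\xi,\up$ on $C\setminus K$ with
$[\xi,\up]=\xi$. They have analytic boundary values on $K^1$ and at most simple
poles on $K^0$. The jump $\xi_--\xi_+$ has no zeros, and $\xi$ has a pole at every
point of $K^0$.
\end{description}
They must satisfy, for $(v,\ep)=(\xi,0)$ and for $(v,\ep)=(\up,1)$,
\begin{description}
\item[(D3)] $\displaystyle\sum_{s\in\Sigma}\res_{s}B(p,\cdot)B(q,\cdot)\,v=0,\qquad
\sum_{s\in\Sigma}\res_{s}B(p,\cdot)\,\om\,v=\ep\,\frac{d-1}2\,\om(p).$
\end{description}
\end{defn}

On a component of $C\setminus K$ where $\xi\not\equiv0$, the relation
$[\xi,\up]=\xi$ says that
\[
\xi=\frac1{\dd\lm},\qquad \up=\frac{\lm}{\dd\lm}
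\]
for a meromorphic function $\lm$, the \emph{superpotential}. Its critical points
are simple and form the set $K^0$. On a component where $\xi\equiv0$ we put
$\lm=\infty$. For a $1$-form $\phi$ that is singular along $K$, let
\[
\Res\phi=\sum_{p\in K^0}\res_p\phi+\frac1{2\pi i}\oint_{K^1}(\phi_--\phi_+).
\]
This is $1/2\pi i$ times the integral of $\phi$ over the boundary of a thin
neighbourhood of $K$.

\begin{thm}\label{t:main}
Let $M$ underlie a genuinely nonlinear $2+1$ system.
\begin{itemize}
\item[(i)] At each point of $M$ the kernel $\beta$ is part of a spectral datum with
\begin{equation}\label{nf}
\la X,Y\ra=\Res XY\om^2\xi,\qquad \la E,X\ra=\Res X\om^2\up .
\end{equation}
Wherever $\lm$ is finite, the function on $K$ that represents a tangent vector $Y$ is
\begin{equation}\label{nf2}
Y=\p_Y\lm\ \text{ on }K^0,\qquad
Y=\frac{\p_Y\lm_-\,\dd\lm_+-\p_Y\lm_+\,\dd\lm_-}{\dd\lm_+-\dd\lm_-}\ \text{ on }K^1 .
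\end{equation}
The derivatives are taken in any local trivialization of the family $C_t$.
\item[(ii)] Every spectral datum with $K^1\ne\emptyset$ arises in this way.
\item[(iii)] Two such manifolds have isomorphic formal germs at given points if and
only if the spectral data at these points are isomorphic.
\end{itemize}
\end{thm}

A formal germ means the tangent algebra with its inner product, $E$, $\nabla E$ and
all tensors $\nabla^kc$. It encodes the Taylor series of the potential and of the
Euler vector field. Theorem~\ref{t:ker} and part (i) are proved in Section~2, and
parts (ii) and (iii) in Section~3. In Section~4 we apply them to the dispersionless
KP, 2D Toda and two-component BKP equations, which are the rows of the next table.

\begin{cor}\label{c:three}
Suppose that $(X_1,X_2)$ embeds $K$ and that the tau function satisfies one of the
equations below. Then $C=\PP^1$ and $\beta$ is as shown. If $\lm$ is finite on all
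components, (D3) holds exactly when $\lm$ has poles at the listed points and $d$
has the listed value, where $m$ is the order of the pole at $\infty$. Every such
datum gives a manifold satisfying the equation.
\[
\begin{array}{l|c|c|c}
\text{equation}&\beta(p,q)&\text{poles}&d\\ \hline
\Om_{02}=\Om_{11}+\frac12\Om_{00}^2&1/(p-q)^2&\infty&1-2/m\\
\Om_{12}=\exp\Om_{00}&pq/(p-q)^2&0,\infty&1\\
\Om_{12}=3\,\Om_{00}\Om_{01},\ \ \Om_{01}\ne0&(p+q)/(p-q)^2&0,\infty&1-1/m
\end{array}
\]
\end{cor}

A datum with $K^1=\emptyset$ defines a finite-dimensional Frobenius manifold. The
submanifolds $M_{m,n}$ of \cite{WX} arise in this way, when the jump of $\lm$
tends to zero. By a \emph{Frobenius submanifold} we mean a totally geodesic,
nondegenerate submanifold whose tangent spaces are subalgebras containing $e$ and
$E$. Section~5 proves the following result.

\begin{thm}\label{t:cox}
Let $M_W$ be the Frobenius manifold on the orbit space of a finite irreducible
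Coxeter group $W$.
\begin{itemize}
\item[(i)] Near a generic point, $M_W$ is a Frobenius submanifold of the manifold
defined by a datum without circles. This datum is a limit of data with a circle.
\item[(ii)] For $W=F_4,H_4,E_6,E_7,E_8$, the curve $C$ of any datum without circles
whose manifold contains an open part of $M_W$ as a Frobenius submanifold has genus
at least $1,1,4,6,9$ respectively.
\end{itemize}
\end{thm}

Hirota type equations have $C=\PP^1$. Hence these five groups cannot occur for KP,
Toda, BKP or any other such equation in the way that types B and D occur in
\cite{WX}.

Several ingredients are borrowed. Differentiating a dispersion relation is the
first step of the method of hydrodynamic reductions \cite{GT,FK}, whose relation
with algebraic curves is studied in \cite{OS,Od,CF}. The model for our normal form
is Dubrovin's construction on Hurwitz spaces \cite{Du}, together with the Whitham
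hierarchy \cite{Kr}, the use of the Bergman kernel in \cite{KK}, and its deformation
in \cite{Sh}. In finite dimension, superpotentials have been built from periods
\cite{Du2,DNOPS,XZ} and from covers with Weyl group monodromy \cite{BG}. The main
new point here is the passage in the opposite direction: the axioms and the
relation \eqref{disp} force a superpotential to exist on the dispersion curve.

\section{Construction of the superpotential}

In this section $M$ underlies a $2+1$ system, and $X_1,X_2$ are also regarded as
rational functions on $C$. Let $z\in A$ be the coordinate of the plane containing
$K$. The ideal of functions vanishing at $p\in K$ is $\m_p=(z-p)A$. Put
$S(W,X,Y)=(\nabla_Wc)(X,Y)$.

\subsection{A rational kernel}

\begin{lem}\label{l:sp}
For each $p\in K$ there is a linear functional $s_p$ on $\m_p^3$ such that
$S(W,X,Y)(p)=s_p(\Delta W\Delta X\Delta Y)$. The formula
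$(HF)(p)=s_p\big((z-p)^3F\big)$ defines a skew-adjoint operator $H:A\to A$.
\end{lem}
\begin{prf}
The tensor $S$ is symmetric, and it vanishes when an argument is $e$.
Differentiating the associativity law gives
\[
S(W,XY,Z)+Z\,S(W,X,Y)=S(W,X,YZ)+X\,S(W,Y,Z).
\]
For $X,Z\in\m_p$ it follows that $S(W,XY,Z)(p)=S(W,X,YZ)(p)$. Thus factors can be
moved among three arguments from the principal ideal $\m_p$, and the value at $p$
depends only on their product. Next, $HF=S(z,z,zF)-z\,S(z,z,F)$. By (F2) this is
the commutator of two self-adjoint operators.
\end{prf}

The tangent line to the dispersion curve at $p$ has the equation $T_p=0$, where
\[
T_p(q)=T(p,q)=\sum_{a=1,2}\frac{\p P_t}{\p x_a}\big(X(p)\big)\,\big(X_a(q)-X_a(p)\big).
\]
For $p\in K$ we have $T_p\in\m_p^2$. Choose monomials $f_\alpha$ that form a basis of
the polynomials of degree at most $\deg P_t$ modulo $P_t$. They are linearly
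independent as functions on any circle of $K^1$.

\begin{lem}\label{l:g}
There is a function $g(p,q)=\sum_\alpha f_\alpha(p)g_\alpha(q)$, with $g_\alpha\in A$
holomorphic in $t$, such that
\begin{equation}\label{g}
(\p_YP_t)\big(X(p)\big)=\int g(p,\cdot)\,Y\eta,\qquad
T(q,p)\,g(p,q)=T(p,q)\,g(q,p).
\end{equation}
\end{lem}
\begin{prf}
Let $\p_Y$ differentiate elements of $A$ at fixed $z$. The operator
$\Lambda_Y=\p_Y-\nabla_Y$ on $A$ kills $e$, and
$\Lambda_Y(XZ)-X\Lambda_YZ-Z\Lambda_YX=-S(Y,X,Z)$. Hence
$(\Lambda_YF)(p)=-s_p(F\Delta Y)$ for $F\in\m_p^2$. Differentiate \eqref{disp} along
$Y\in\m_p$. By \eqref{flow}, $\nabla_YX_a$ vanishes at $p$, so
\begin{equation}\label{key}
(\p_YP_t)\big(X(p)\big)=s_p(YT_p),\qquad Y\in\m_p .
\end{equation}
The left side is $\sum f_\alpha(p)\ell_\alpha(Y)$ for some linear functionals
$\ell_\alpha$ on $A$.

For a finite sum $k(p,q)=\sum a_j(p)b_j(q)$ put $k*H=\sum a_jHb_j$ and
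$k^t(p,q)=k(q,p)$. The adjoint of $k*H$ is $-k^t*H$. With $Y=(z-p)^3F$,
formula \eqref{key} reads
\begin{equation}\label{TH}
\big((T*H)F\big)(p)=\sum_\alpha f_\alpha(p)\,\ell_\alpha\big((z-p)^3F\big).
\end{equation}
Call a functional \emph{regular} if it is the inner product with an element of $A$.
Pairing \eqref{TH} with $G\in A$ shows that $F\mapsto\sum\ell_\alpha(c^G_\alpha F)$ is
regular, where $c_\alpha^G(z)=\int(z-p)^3f_\alpha(p)G(p)\eta(p)$ is a polynomial in $z$.
For any $z_0\in K$ the functions $(z_0-p)^3f_\alpha(p)$ are linearly independent. So
we can choose elements $G_\gamma$ such that $\delta=\det(c_\alpha^{G_\gamma})$ does
not vanish at $z_0$. By Cramer's rule $F\mapsto\ell_\alpha(\delta F)$ is regular.
Finitely many such $\delta$ have no common zero on $K$, and therefore generate the
unit ideal of $A$. Hence $\ell_\alpha=\la g_\alpha,\cdot\,\ra$ with $g_\alpha\in A$.
Locally on $K$ we have obtained $g_\alpha$ by dividing by some $\delta$, so it is
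holomorphic in $t$.

Now $T*H$ is the integral operator with kernel $(q-p)^3g(p,q)$. Taking adjoints,
$T^t*H$ has kernel $(q-p)^3g(q,p)$. The identity $T^t*(T*H)=T*(T^t*H)$ gives the
second formula in \eqref{g}.
\end{prf}

\begin{prfn}{Theorem~\ref{t:ker}}
Choose generic points $p_j\in K^1$, so that the matrix $(f_\alpha(p_j))$ is invertible
and $T(q,p_j)\neq0$ for $q\in K^0$. By \eqref{g},
\[
g(p_j,q)=T(p_j,q)\,g(q,p_j)/T(q,p_j).
\]
The right side is rational in $q$. Hence each $g_\alpha$ is the restriction of a
rational function that is regular on $K$. Put
\begin{equation}\label{beta}
\beta=-g/T .
\end{equation}
This is a rational function of $X(p)$ and $X(q)$ whose coefficients are holomorphic
in $t$. It is symmetric by \eqref{g}.

A polar component of $\beta$ that is not a fibre lies in $\{T=0\}$, and by symmetry
in $\{T^t=0\}$. The curve has finitely many bitangents, so this component is the
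diagonal. There $T$ vanishes to order two. For $p$ in the smooth affine part of the
curve, $g$ is regular in $p$ and $T_p\not\equiv0$. So the fibre over such a point,
in particular over a point of $K$, is not polar.

Let $H'$ be the sum of $H$ and the integral operator with kernel $(q-p)^3\beta(p,q)$.
Formula \eqref{ker} amounts to $H'=0$. The operator $H'$ is skew-adjoint and
$T*H'=0$, so also $T^t*H'=0$. Take $p\in K^1$ that is not a flex, and write
$T_p=(z-p)^2\tau$ with $\tau(p)\neq0$. The functional $F\mapsto(H'F)(p)$ vanishes on
$\tau A$, by \eqref{key} with $Y\in(z-p)A$. It also vanishes on $T(\cdot,p)A$. For
all but finitely many $p$ the functions $\tau$ and $T(\cdot,p)$ have no common zero
on $K$, because such a zero gives a bitangent. Then the functional is zero. By
continuity $H'F$ vanishes on $K^1$ for every $F$. Being skew-adjoint, $H'$ is thus a
matrix indexed by $K^0$ with zero diagonal. Its other entries vanish because
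$T(p,q)$ or $T(q,p)$ is nonzero for distinct $p,q\in K^0$.

Finally, \eqref{ker} determines $\beta$ on $K^1\times K^1$, hence everywhere.
\end{prfn}

\subsection{A flat connection}

A \emph{lift} of a vector field $Y$ on $M$ is a vector field on the total space of
the family $C_t$ that projects to $Y$. It acts on functions of one or several
points of $C_t$. It also acts, by the Lie derivative, on differentials and vector
fields along the curves. Two lifts of $Y$ differ by a vector field on $C_t$.

Our first lift is defined along $K$. Put
\begin{equation}\label{Theta}
\Theta(Y,X)(p)=\int\beta_p\,\Delta Y\Delta X\,\eta,\qquad
\cD_YX=\nabla_YX+\Theta(Y,X).
\end{equation}
The connection $\cD$ is torsion free, and by \eqref{ker} it satisfies the Leibniz
rule for the product. So $\cD_Y-\p_Y$ is a derivation of $A$. A derivation maps
$\m_p^2$ into $\m_p$. It is therefore an analytic vector field on $K^1$, and is zero
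on $K^0$. Thus $\cD_Y$ is a lift of $Y$ near $K^1$, and at a point of $K^0$ it is the
velocity of that point.

The second lift is defined on $C\setminus K$ by
\begin{equation}\label{L}
\cL_YX_a(p)=\int\beta_p\,\Delta X_a\,Y\eta,\qquad a=1,2.
\end{equation}
By \eqref{g} and \eqref{beta} it preserves the equation $P_t=0$, so it is indeed a
lift. It is meromorphic on $C\setminus K^1$ and has analytic boundary values.

\begin{lem}\label{l:jump}
If $p\in K$ and $Y(p)=0$, then $\cL_Y$ agrees with $\cD_Y$ at $p$, from either side.
In general,
\begin{equation}\label{jump}
(\cL_Y)_+-(\cL_Y)_-=Y\kappa\eta\ \text{ on }K^1,\qquad
\cL_Y=-\frac{Y(r)\kappa(r)\eta_r}{p-r}\,\p_p+O(1)\ \text{ at }r\in K^0 .
\end{equation}
\end{lem}
\begin{prf}
If $Y(p)=0$, then \eqref{L} tends to $\Theta(Y,X_a)(p)$. This equals $\cD_YX_a(p)$
because $\nabla_YX_a(p)=0$. The kernel in \eqref{L} is
$\kappa(p)X_a'(p)/(q-p)+O(1)$, so \eqref{jump} follows from Plemelj's formula.
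\end{prf}

Applying the first assertion to $Y-Y(p)e$, we obtain on $K^1$
\begin{equation}\label{DL}
\cD_Y=(\cL_Y)_\pm+Y\xi_\pm,\qquad \xi_\pm:=\cD_e-(\cL_e)_\pm .
\end{equation}
The next lemma uses the flatness of $\nabla$. Its proof is in the Appendix.

\begin{lem}\label{l:rauch}
For $p,q\in C\setminus K$,
\begin{equation}\label{rauch}
\cL_Y\beta(p,q)=\int\big(\beta_p\beta_q-\beta(p,q)(\beta_p+\beta_q)\big)\,Y\eta .
\end{equation}
\end{lem}

\begin{prop}\label{p:flat}
The lift $\cL$ is flat: $[\cL_Y,\cL_Z]=\cL_{[Y,Z]}$.
\end{prop}
\begin{prf}
Let $x$ be $X_1$ or $X_2$, and take a generic $p\notin K$. Then
$\cL_Zx(p)=\la F,Z\ra$ with $F=\beta_p\,(x-x(p))\in A$. Hence the curvature applied
to $x$ is $\la\nabla_YF,Z\ra-\la\nabla_ZF,Y\ra$, where $p$ is moved by $\cL$.

Let $q\in K$ and $Y(q)=0$. By Lemma~\ref{l:jump},
$\nabla_YF(q)=\cL_YF(q)-\Theta(Y,F)(q)$. Substituting \eqref{L} and \eqref{rauch}
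gives $\nabla_YF(q)=\int n(q,\cdot)Y\eta$, where
\begin{align*}
n(q,r)={}&\beta(q,r)\big(\beta_p(r)-\beta_p(q)\big)\big(x(q)-x(r)\big)\\
&-\beta_p(q)\beta_p(r)\big(x(q)+x(r)-2x(p)\big).
\end{align*}
This kernel is symmetric and regular on $K\times K$. Applying the formula to
$Y-Y(q)e$ shows that $Y\mapsto\nabla_YF$ is the integral operator with kernel $n$
plus a multiplication operator. It is thus self-adjoint, and the curvature vanishes.
\end{prf}

\subsection{The unity and the Euler vector field}

From now on the system is genuinely nonlinear. Let $(G,\ep)$ stand for $(e,0)$ or
$(E,1)$. The Lie derivative along $G$ preserves $\nabla$, and it multiplies $c$ and
$S$ by $\ep$. So the operator
\begin{equation}\label{hat}
\hat GX=[G,X]+\ep X
\end{equation}
satisfies the Leibniz rule for the product, and defines a lift of $G$ near $K^1$.
Note that $\hat e=\cD_e$ and $[\hat e,\hat E]=\hat e$. From (F3) and \eqref{ker} we get
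$\hat G\eta=-\ep d\,\eta$ and $\hat G(\beta\eta)=-\ep\beta\eta$. Therefore
\begin{equation}\label{inv}
\hat G\beta=\ep(d-1)\beta,\qquad \Lie_G\Theta=0,\qquad[\hat G,\cD_Y]=\cD_{[G,Y]} .
\end{equation}

\begin{lem}\label{l:hat}
The lift $\hat G$ extends rationally to $C$, is regular along $K$, and satisfies
$[\hat G,\cL_Y]=\cL_{[G,Y]}$.
\end{lem}
\begin{prf}
Let $\p_G$ be the rational lift that fixes $X_1$, or the one that fixes $X_2$. Write
$\hat G=\p_G+w$ near $K^1$. By \eqref{inv},
\[
w(p)\,\p_p\beta(p,q)=\ep(d-1)\beta-\p_G\beta-w(q)\,\p_q\beta .
\]
Fix a generic $q\in K^1$. The right side is rational in $p$, and
$\p_p\beta\not\equiv0$ because $\kappa\ne0$. So $w$ is rational. At $r\in K^0$ choose
the function $X_a$ that is a local coordinate. Since $\kappa(r)\ne0$, we have
$\p_p\beta(r,q)\neq0$ for generic $q$. So $w$ is regular at $r$.

The vector field $N_Y=[\hat G,\cL_Y]-\cL_{[G,Y]}$ is meromorphic on $C\setminus K^1$.
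By \eqref{DL}, \eqref{hat} and \eqref{inv}, its boundary values are
\[
(N_Y)_\pm=-Y\big(\ep\xi_\pm+[\hat G,\xi_\pm]\big)=Y\,(N_e)_\pm .
\]
Given a component of $C\setminus K^1$, choose $Y$ that does not continue
meromorphically into it from one of its boundary circles. Then $N_e$ must vanish on
that component, and so does every $N_Y$.
\end{prf}

\begin{prfn}{Theorem~\ref{t:main}(i)}
Define meromorphic vector fields on $C\setminus K^1$ by
\[
\xi=\hat e-\cL_e,\qquad\up=\hat E-\cL_E .
\]
Proposition~\ref{p:flat} and Lemma~\ref{l:hat} give $[\xi,\cL_Y]=[\up,\cL_Y]=0$. Hence
\[
[\xi,\up]=[\xi,\hat E]=[\hat e,\hat E]-[\cL_e,\hat E]=\hat e-\cL_e=\xi .
\]
By \eqref{jump}, the jump of $\xi$ is $\xi_--\xi_+=\kappa\eta$, and its residue at
$r\in K^0$ is $\kappa(r)\eta_r$. Also $\up-E\xi$ is regular along $K$. This proves
\eqref{nf}.

Where $\xi\not\equiv0$, the function $\lm=\up/\xi$ satisfies $\cL_Y\lm=0$. So
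$\cL_Y=\p_Y-(\p_Y\lm)\xi$ for any lift $\p_Y$ regular along $K$. Comparison with
\eqref{jump} gives \eqref{nf2}.

The leading term of \eqref{rauch} on the diagonal is
$\cL_Y\kappa=-2\kappa\int\beta_pY\eta$. Therefore
\begin{equation}\label{R}
\cL_Y\om(p)=\Res B(p,\cdot)\,\om\,Y\xi,\qquad
\cL_YB(p,q)=\Res B(p,\cdot)B(q,\cdot)\,Y\xi .
\end{equation}
By \eqref{inv}, $\hat GB=0$ and $\hat G\om=\frac\ep2(1-d)\om$. With $v=\xi$ or $\up$,
these equations become
\begin{equation}\label{D3}
\Lie_vB+\Res B(p,\cdot)B(q,\cdot)\,v=0,\qquad
\Lie_v\om+\Res B(p,\cdot)\,\om\,v=\ep\,\frac{1-d}2\,\om .
\end{equation}

Let $s\in C\setminus K$, and let $\nu\in\frac12\mathbb Z$ be the order of $B(\cdot,q)$
at $s$ for generic $q$. Then $\nu\le0$, because $B$ has leading coefficient $1$ along
the diagonal. Suppose that $v$ has order $j<0$ at $s$. The Lie derivative of $B$ in
the variable $p$ then has order exactly $\nu+j-1$. All other terms of the first
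equation in \eqref{D3} have order at least $\nu$, a contradiction. So $\xi$ and
$\up$ are holomorphic on $C\setminus K$, which completes (D2). The Lie derivatives in
\eqref{D3} are the residues of the integrands at $p$ and $q$. By the residue theorem,
\eqref{D3} is therefore equivalent to (D3).
\end{prfn}

\section{Construction of Frobenius manifolds}

We now start from a spectral datum, in which $K^1$ may be empty, and build the
manifold.

\subsection{Welding}

Cut $C$ along $K^1$ and remove small discs around the points of $K^0$. Add thin
collars to which $\xi$ and $\up$ continue, and call the result $C^\circ$. A point
$k\in K^1$ has two copies $k_\pm$ in $C^\circ$. For $f\in A$ small in the $C^1$ norm,
form a surface $C_f$ as follows. Trim $C^\circ$ along the curves
$k\mapsto\exp(f(k)\xi)\,k_\pm$, and identify the two points with the same label $k$.
Glue the disc around $r\in K^0$ back by the map $\exp(f(r)\xi)$.

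The gluing maps are analytic. So the $C_f$ form a holomorphic family of compact
Riemann surfaces containing $K$. The fields $\xi,\up$ on $C^\circ$ give fields on
$C_f\setminus K$, which continue into the disc around $r$ as $\xi$ and $\up+f(r)\xi$.
Let $M$ be a star-shaped neighbourhood of $0$ in $A$ on which (D2) persists. We shrink
$M$ when necessary. Each tangent space of $M$ is the algebra $A$.

Let $\cL_Y$ be the lift that fixes the points of $C^\circ$. It is flat and commutes
with $\xi$ and $\up$. Extend elements of $A$ holomorphically near $K^1$, and as
constants on the discs. The lift that fixes the labels $k$ and the points of the discs
is
\[
\cD_Y=\cL_Y+Y\xi .
\]
It is regular near $K$, and on vector fields of $M$ it is the directional derivative.

Put $e=1$, and let $E$ be the element of $A$ for which $\up-E\xi$ is regular along $K$.
The lifts $\hat e=\cL_e+\xi$ and $\hat E=\cL_E+\up$ are holomorphic on all of $C_f$.
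They satisfy $[\hat G,\cL_Y]=\cL_{[G,Y]}$ and $[\hat G,\xi]=-\ep\xi$. Hence
\[
[\hat G,\cD_Y]-\cD_{[G,Y]}=\big(\hat GY-[G,Y]-\ep Y\big)\,\xi .
\]
The left side is regular along $K$, while $\xi$ is singular at every point of $K$. So
\eqref{hat} holds here as well.

\subsection{The differentials}

The double cover on which $\om$ lives deforms with $C_f$. It consists of two copies of
$C_f$ if $\om$ is single valued. Let $\sigma$ be its involution. An \emph{odd
differential} is a meromorphic differential $\phi$ on the cover, regular over $K$, with
$\sigma^*\phi=-\phi$.

\begin{lem}\label{l:ext}
The kernel $B$ extends to a family over $M$ that satisfies the second equation in
\eqref{R}. Every odd differential at a point of $M$ extends locally to a solution of
\begin{equation}\label{Rphi}
\cL_Y\phi(p)=\Res B(p,\cdot)\,\phi\,Y\xi .
\end{equation}
For two solutions $\phi,\psi$, the $1$-form $\vartheta(Y)=\Res\phi\psi Y\xi$ is closed.
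\end{lem}
\begin{prf}
We first derive the closedness from \eqref{Rphi}, for any symmetric kernel with the
same pole on the diagonal. Let $Y,Z$ be constant, so that $\cL_YZ=-Y\xi(Z)$. Put
$a=\phi\xi$ and $b=\psi\xi$. Then
$Y\vartheta(Z)=I(Y,Z)-\Res ab\,Y\dd Z$, where $I(Y,Z)$ is the double contour integral of
\[
B(p,q)\big(a(q)b(p)+b(q)a(p)\big)Y(q)Z(p),
\]
with the contour of $q$ nearer to $K$ than that of $p$. Exchanging the contours adds
the residue at $q=p$:
\[
I(Z,Y)-I(Y,Z)=\Res Z\big(b\,\dd(aY)+a\,\dd(bY)\big)=\Res ab\,(Z\dd Y-Y\dd Z).
\]
Hence $Y\vartheta(Z)=Z\vartheta(Y)$.

Fix a $\sigma$-invariant Lagrangian subspace in the complex homology of the cover,
for instance the annihilator of the antiholomorphic differentials at $f=0$. Let
$\mathsf b$ be the Bergman kernel with zero periods on it, and put
$B^\circ(p,q)=\mathsf b(p,q)-\mathsf b(p,\sigma q)$. Extend an odd differential by
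keeping its polar parts on $C^\circ$ and its periods over this subspace constant. The
classical variational formulas \cite{SS,Fay} state that $B^\circ$ and these extensions
satisfy \eqref{R} and \eqref{Rphi} with $B^\circ$ in place of $B$. Indeed, both sides of
\eqref{Rphi} have the singularity $-\dd(Y\xi\phi)$ along $K$, no other poles, and the
same normalized periods.

At $f=0$ the difference $B-B^\circ$ has poles only on fibres. So it is a finite sum
$\sum\mu_0^{ij}\phi_i(p)\phi_j(q)$ with odd differentials $\phi_i$ and a symmetric
matrix $\mu_0$. Extend the $\phi_i$ as above. Let $\Pi_{ij}$ be the primitive of
$\Res\phi_i\phi_jY\xi$ that vanishes at $f=0$. The kernel
$B=B^\circ+\sum\mu^{ij}\phi_i\phi_j$ satisfies \eqref{R} if $\dd\mu=\mu\,\dd\Pi\,\mu$.
The differential $\sum\gamma^i\phi_i$ satisfies \eqref{Rphi} if
$\dd\gamma=\mu\,\dd\Pi\,\gamma$. These equations are solved by
\[
\mu=(1-\mu_0\Pi)^{-1}\mu_0,\qquad\gamma=(1-\mu_0\Pi)^{-1}\gamma_0 .
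\]
Any given odd differential can be added to the list $\phi_i$, and any point of $M$
can serve as the base point.
\end{prf}

Extend $\om$ by \eqref{Rphi}, and put $\beta=B/\om(p)\om(q)$. Then
\begin{equation}\label{inv2}
\hat GB=0,\qquad\hat G\om=\ep\,\frac{1-d}2\,\om\qquad\text{on }M.
\end{equation}
At $f=0$ these are the equations \eqref{D3}, which are equivalent to (D3). Moreover
$\hat G(Y\xi)=[G,Y]\xi$. So the differences between the two sides of \eqref{inv2}
satisfy the linearizations of \eqref{R}. All their Taylor coefficients along a ray from
$0$ therefore vanish.

\subsection{The Frobenius structure}

\begin{prfn}{Theorem~\ref{t:main}(ii)}
Define $\eta$ by $\int F\eta=\Res F\om^2\xi$. Define $\Theta$ by \eqref{Theta}, and put
$\nabla_Y=\cD_Y-\Theta(Y,\cdot)$. This connection is torsion free, and $\nabla e=0$.
Formula \eqref{ker} holds, and it gives (F2):
\[
\la S(W,X,Y),Z\ra=\frac12\iint\beta\,\Delta W\Delta X\Delta Y\Delta Z\,\eta(p)\eta(q).
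\]

Let $\phi$ solve \eqref{Rphi}, and put $F=\phi/\om$. Then
$\cL_YF(p)=\int\beta_p\,\Delta F\,Y\eta$. So $\nabla_YF$ vanishes at every zero of $Y$
on $K$, which means that $F$ satisfies \eqref{flow}. By \eqref{inv2},
$\nabla_eF=\hat e\phi/\om$ is a field of the same kind. At any point of $M$, the values of
these fields are all the rational functions regular on $K$. By Runge's theorem they are
dense in $A$ in every $C^k$ norm. It suffices to test the remaining identities on them.

The curvature of $\nabla$ applied to $F$ is
\[
S(Y,Z,\nabla_eF)-S(Z,Y,\nabla_eF)+(ZY-YZ)\nabla_e\nabla_eF=0 .
\]
For two such fields $F_1,F_2$ and constant $Y$, the closedness of $\vartheta$ and the
identity $\hat e\eta=0$ give
\[
Y\la F_1,F_2\ra=Y\vartheta(e)=e\,\vartheta(Y)=\int\hat e(F_1F_2)\,Y\eta
=\la\nabla_YF_1,F_2\ra+\la F_1,\nabla_YF_2\ra .
\]
This proves (F1). By \eqref{hat}, $\Lie_Ec=c$. By \eqref{inv2},
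$\hat E\eta=-d\,\eta$, so $\Lie_E\la\ ,\ \ra=(2-d)\la\ ,\ \ra$. Hence $E$ preserves the
flat connection $\nabla$, that is, $\nabla\nabla E=0$. This proves (F3).

It remains to find a dispersion relation. Take a large divisor away from $K$ that bounds
the poles of $\om$ and the fibre poles of $B$. The odd differentials with poles bounded
by it are the sections of a very ample line bundle on $C$. Choose two generic sections
$\phi_1,\phi_2$. The map $(\om:\phi_1:\phi_2)$ is a projection of the embedded curve from
a generic subspace of codimension two in the hyperplane $\om=0$. The secants and tangents
through points of $K$ meet this hyperplane in a set of real dimension at most three, so the
centre avoids them. It also avoids the finitely many planes spanned by a point of $K^0$ and
the tangent at another one. The map is therefore base point free and birational onto its
image, and $K$ is in general position. The extensions of $\phi_1,\phi_2$ keep the same
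bound on their poles, and these properties persist near $f=0$. So the flows
$X_a=\phi_a/\om$ satisfy Definition~\ref{d:21}. By \eqref{ker}, \eqref{L} and \eqref{hat},
Section~2 recovers the given datum at $f=0$.
\end{prfn}

\subsection{Uniqueness}

\begin{prfn}{Theorem~\ref{t:main}(iii)}
A formal germ determines $K$, as the set of characters of $A$. It determines $\beta$ on
$K\times K$ by \eqref{ker}. The functions $\beta_q$, $q\in K^1$, generate the function field
of $C$, because the only moving pole of $\beta_q$ is $q$. So the germ determines
$(C,K,\beta)$. The tensor $\nabla\nabla c$ then determines $\cD_Y\beta$ on $K^1\times K^1$.
By \eqref{DL} and \eqref{rauch} it determines $\Lie_{Y\xi_\pm}\beta$. Taking $Y(p)=1$ and
$Y(q)=0$, we recover $\xi_\pm(p)$. Finally, $\hat E=\cD_E+\up-E\xi$ and \eqref{hat} give
\begin{equation}\label{nE}
\nabla_YE=Y-(\up-E\xi)(Y)-\Theta(Y,E),
\end{equation}
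which determines $\up$.

Conversely, the datum determines the inner product, $E$ and $\nabla E$ by \eqref{nf} and
\eqref{nE}. The lift $\cD_Y=\cL_Y+Y\xi$ is regular near $K$, and
$\cD_Y\xi=-\xi(Y)\xi$. By \eqref{R}, $\cD_YB$ and $\cD_Y\om$ are obtained from $B$, $\om$,
$\xi$ and $Y$ by differentiation along $C$ and integration over contours around $K$. The
tensors $S$ and $\Theta$ are expressions of the same kind, and $\nabla=\cD-\Theta$. By
induction, each $\nabla^kc$ is a universal expression in the datum.
\end{prfn}

\section{KP, Toda and two-component BKP hierarchies}

\begin{prfn}{Corollary~\ref{c:three}}
Put $u=\Om_{00}$ and $\rho=\Om_{01}$. Differentiating the three equations gives the
polynomials $P_t$ below. We then read off $g$ from \eqref{g} and compute $T$.
\[
\begin{array}{c|c|c|c}
P_t&(X_1,X_2)&g&T/(p-q)^2\\ \hline
x_2-x_1^2-u&(p,\ p^2+u)&-1&1\\
x_1x_2-\exp u&(p,\ p^{-1}\exp u)&-\exp u&(\exp u)/pq\\
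x_1x_2-3ux_1-3\rho&(\rho/p,\ 3p+3u)&-3\rho(p+q)/pq&3\rho/pq
\end{array}
\]
Formula \eqref{beta} gives the stated kernels. The differential $\om$ is $\dd p$,
$\dd p/p$ and $\dd p/\sqrt{2p}$ respectively. The set $\Sigma$ consists of the listed
points, and it is disjoint from $K$. So the systems are genuinely nonlinear.

Write $v=(v_2p^2+v_1p+\cdots)\p_p$ at $\infty$. Computing the residues, we find that (D3)
is equivalent to
\begin{align*}
\text{KP:}\quad&v_2=0,\qquad v_1=\ep(1-d)/2;\\
\text{Toda:}\quad&v_2=v(0)=0,\qquad \ep(1-d)=0;\\
\text{BKP:}\quad&v_2=v(0)=0,\qquad v_1=\ep(1-d).
\end{align*}
The field $\xi=1/\dd\lm$ vanishes exactly at the poles of $\lm$. At such a pole $\up$
vanishes too. At a pole of order $m$ at $\infty$ we have $v_1=0$ for $\xi$ and $v_1=1/m$
for $\up$. This gives the stated conditions.

Conversely, in these three cases $B=B^\circ$. So in the manifold of Section~3 the
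differentials $\om$, $X_1\om$ and $X_2\om$ keep their polar parts. The second column of the
table then persists, with some functions $u$ and $\rho$. Now $g=-\beta T$ gives
$\dd u=\dd\Om_{00}$ and, in the last row, $\dd\rho=\dd\Om_{01}$. Hence \eqref{disp} is the
differential of the equation in question.
\end{prfn}

Consider the last row with $p=z^2$, one circle $|z|=1$, and no further poles. Write $\lm=a$
outside the circle and $\lm=\hat a$ inside, and put $\zeta=a-\hat a$. By \eqref{nf},
\eqref{nf2} and the residue theorem,
\[
\la X,Y\ra=-\frac1{2\pi i}\oint_{|z|=1}\frac{\p_X\zeta\,\p_Y\zeta}{\zeta'}\,\dd z
-(\res_0+\res_\infty)\frac{\p_X\lm\,\p_Y\lm}{\lm'}\,\dd z .
\]
This is the metric of \cite{WX}, and \eqref{nf2} on the circle gives the differentials of
their canonical coordinates. So the manifolds $\mathcal M_{m,n}$ are, at generic points,
the simplest members of the third family. In the same way the manifold of \cite{CDM}
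belongs to the second family. The corollary shows that the only further freedom is to add
poles, circles, or components with $\lm=\infty$.

\section{Finite-dimensional Frobenius submanifolds}

Let $W$ act on $V=\C^n$, with Coxeter number $h$. We use the following standard facts
\cite{Du,Du2,Be}. The manifold $M_W=V/W$ has charge $1-2/h$. The linear functions
$x_a=(a,x)$ satisfy $Ex_a=x_a/h$, and their gradients are flows. In canonical coordinates
the metric is $\sum\eta_i\dd u_i^2$, and $(\dd x,\dd x)=\sum\eta_i\dd u_i^2/u_i$.

For generic $t$, the preimage in $V$ of the line $\{t-\lm e\}$ compactifies to a connected
Galois cover $\lm:C_W\to\PP^1$ with group $W$. Its local monodromy is a reflection over each
$u_i$ and a Coxeter element over $\infty$. The polar parts of $x_a$ are constant multiples of
$\lm^{1/h}$, with constants independent of $t$.

\medskip
\begin{prfn}{Theorem~\ref{t:cox}(i)}
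Take $C=C_W$, let $K$ be the set of critical points of $\lm$, and let $B$ be a normalized
Bergman kernel. Put $\om=\dd x_a$ for a generic $a$. At a point $p$ over $u_i$, fixed by the
reflection in a root $\alpha$, the vector $\dd x$ is a nonzero multiple of $\alpha$. So $\om$
has no zeros on $K$. On $\Sigma$ the fields $\xi,\up$ vanish, $\om\xi$ is regular, and
$\om\up=x_a/h+O(1)$. By the residue theorem, (D3) holds with $d=1-2/h$.

The manifold of Section~3 has the shifts of all critical values as coordinates. Consider the
locus on which the critical values over each $u_i$ stay equal. It is an open part of $M_W$,
with the same product, unity and Euler field. On it $\om$ remains $\dd x_a$, since this
differential has constant polar parts and zero periods. Along the line we have
$(\dd x,\dd x)=\sum\eta_i\,\dd\lm^2/(u_i-\lm)$. Therefore
\[
\eta_p=-2\,\frac{(a,\alpha)^2}{(\alpha,\alpha)}\,\eta_i,\qquad
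\sum_{\lm(p)=u_i}\eta_p=-\frac{|W|\,(a,a)}{n}\,\eta_i .
\]
After rescaling $a$, the induced metric is that of $M_W$. For $\lm(p)=u_i$ and $j\ne i$,
formula \eqref{R} gives
\[
\sum_{\lm(q)=u_j}\beta(p,q)\,\eta_q=\frac12\,\frac{\p\log\eta_p}{\p u_j}
=\frac12\,\frac{\p\log\eta_i}{\p u_j}.
\]
So $\Theta(Y,X)$ is constant on the fibres of $\lm$ whenever $X$ and $Y$ are. The locus is
therefore totally geodesic.

Finally, multiply $\lm$ by a constant $1+\delta$ on a small disc around one of its poles.
This leaves $\up$ unchanged and $\om\xi$ regular on $\Sigma$. We get a datum with a circle,
which tends to the given one as $\delta\to0$.
\end{prfn}

\begin{prfn}{Theorem~\ref{t:cox}(ii)}
Let an open part of $M_W$ be a Frobenius submanifold of the manifold of a datum without
circles. Then $\lm$ is rational on $C$, and $d=1-2/h$. On a sheet of $\lm$ consider the
function $y(t,\lm)=\om(q)/\dd\lm(q)$, where $\lm(q)=\lm$. By \eqref{R}, its gradient is
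$B(q,\cdot)/(\dd\lm(q)\,\om)$, and this is a flow. Orthogonal projection to a Frobenius
submanifold takes flows to flows. By \eqref{inv2}, the restriction of $y$ to $M_W$ is
$y_0(t-\lm e)$, where $y_0$ has a flow as its gradient and
\[
Ey_0=\nu y_0,\qquad\nu=1/h-1 .
\]

The functions with these two properties form a space of dimension at most $n$. Indeed, the
gradient $I$ satisfies $\nabla_YI=Y\nabla_eI$ and $E\,\nabla_eI=(\nu+d-2)I+\nabla_IE$. Where
$E$ is invertible, $I$ is thus determined by its value at one point, and
$y_0=\la E,I\ra/\nu$. The functions $e(x_a)$ lie in this space. The map $a\mapsto e(x_a)$ is
injective, because $V$ is irreducible. Hence $y_0=e(x_a)$ for some $a\ne0$.

Fix a generic $t\in M_W$. The function $y^2=\om^2/\dd\lm^2$ is rational on $C$, and it equals
$(\dd x_a/\dd\lm)^2$. Together with $\lm$ it generates the function field of $C_W/\Gamma$,
where $\Gamma=\{w\in W: wa=\pm a\}$. So the genus of $C$ is at least that of $C_W/\Gamma$,
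which is $\frac12\dim H^1(C_W,\C)^\Gamma$.

For the five groups in question, the quotient $\varrho$ of $\mathrm{Sym}^2V$ by its invariant
line is irreducible \cite{GP}. It has dimension $N=n(n+1)/2-1$ and contains the nonzero
$\Gamma$-invariant vector $a^2$. So $\dim H^1(C_W,\C)^\Gamma$ is at least the multiplicity of
$\varrho$ in $H^1(C_W,\C)$. By the Chevalley--Weil formula, this multiplicity is $-2N$ plus
the sum of the codimensions of the fixed spaces of the local monodromies.

A reflection has a fixed space of codimension $n-1$ in $\varrho$. The exponents of these groups
are distinct and symmetric about $h/2$, so a Coxeter element has a fixed space of dimension
$\lceil n/2\rceil-1$. The multiplicity is therefore
\[
-2N+n(n-1)+N-\lceil n/2\rceil+1=\frac{n(n-3)}2+2-\Big\lceil\frac n2\Big\rceil .
\]
For $n=4,6,7,8$ this is $2,8,12,18$, which gives the stated bounds.
\end{prfn}

\section{Conclusion and outlook}

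For a Frobenius manifold with analytic spectrum, one algebraic relation between the speeds of
two flows is a very strong condition. In the genuinely nonlinear case it forces a piecewise
meromorphic superpotential on a compact curve, and the spectral data then classify the formal
germs. The unity and the Euler field are responsible for the superpotential: they give the two
vector fields $1/\dd\lm$ and $\lm/\dd\lm$.

Some cases remain outside the classification. Theorem~\ref{t:ker} and
Proposition~\ref{p:flat} hold when $\kappa$ has zeros on $K$ or vanishes identically, but we
have not classified those manifolds. We have not treated reducible dispersion curves, nor
noncompact spectra such as the one in \cite{Rai}. We also do not know whether the genus bounds
in Theorem~\ref{t:cox} are attained.

\section*{Appendix: Proof of Lemma~\ref{l:rauch}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

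We first prove \eqref{rauch} for $p,q\in K^1$ and $Y$ vanishing twice at these points. Since
$\cD$ is torsion free, the flatness of $\nabla=\cD-\Theta$ reads
\begin{align}
0={}&R^{\cD}(Y,Z)X-(\cD_Y\Theta)(Z,X)+(\cD_Z\Theta)(Y,X)\nonumber\\
&+\Theta\big(Y,\Theta(Z,X)\big)-\Theta\big(Z,\Theta(Y,X)\big).\label{curv}
\end{align}
The compatibility of $\nabla$ with the metric reads
\begin{equation}\label{comp}
\la W,\Theta(Z,X)\ra=-\la\Theta(Z,W),X\ra-\int WX\,\cD_Z\eta .
\end{equation}
Evaluate \eqref{curv} at $p\in K^1$, with $X,Y,Z\in\m_p^2$. The first term vanishes, because
$R^{\cD}(Y,Z)$ is a derivation of $A$. The functions $\beta_pY$ and $\beta_pZ$ lie in $A$, and
\begin{align*}
(\cD_Y\Theta)(Z,X)(p)&=\int ZX\big((\cD_Y\beta)_p\,\eta+\beta_p\,\cD_Y\eta\big),\\
\Theta\big(Y,\Theta(Z,X)\big)(p)&=\la\beta_pY,\Theta(Z,X)\ra-\la\beta_pZ,X\ra\int\beta_pY\eta .
\end{align*}
Apply \eqref{comp} with $W=\beta_pY$, and likewise with $Y$ and $Z$ exchanged. The terms
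containing $\cD\eta$ cancel. As $X\in\m_p^2$ is arbitrary, we get on $K\setminus\{p\}$
\begin{align*}
Z(\cD_Y\beta)_p-Y(\cD_Z\beta)_p={}&\Theta(Y,\beta_pZ)-\Theta(Z,\beta_pY)\\
&-\beta_pZ\int\beta_pY\eta+\beta_pY\int\beta_pZ\eta .
\end{align*}
Evaluate this at $q\in K^1\setminus\{p\}$, with $Y\in\m_p^2\m_q^2$ and $Z(q)=1$. The first two
terms on the right add up to $\int\beta_q\,(\beta_p-\beta(p,q))\,Y\eta$. By Lemma~\ref{l:jump},
$\cD_Y\beta(p,q)$ is the boundary value of $\cL_Y\beta$. So the boundary value of \eqref{rauch}
holds for such $Y$.

Now let $\mathcal E_Y(p,q)$ be the difference of the two sides of \eqref{rauch}, for arbitrary
$Y$. The function $\beta$ is rational in $X(p),X(q)$, with coefficients holomorphic in $t$. The
chain rule and \eqref{L} therefore give
\[
\mathcal E_Y(p,q)=\sum_j\ell_j(Y)\,k_j(p,q)+\int k(p,q,\cdot)\,Y\eta .
\]
Here the $\ell_j$ are finitely many linear functionals, the $k_j$ are linearly independent
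rational functions on $C^2$, and $k$ is rational on $C^3$. For generic $(p,q)$, the function
$k(p,q,\cdot)$ is regular on $K$ except for poles of order at most two at $p$ and $q$. We have
shown that the right side vanishes for generic $p,q\in K^1$ and $Y\in\m_p^2\m_q^2$.

Choose generic pairs $(p_i,q_i)$ in $K^1\times K^1$ for which the matrix $(k_j(p_i,q_i))$ is
invertible. Solving for the $\ell_j$, we find rational functions $r_j$ with
$\ell_j(Y)=\int r_jY\eta$ for all $Y$ in the ideal $J=\prod_i\m_{p_i}^2\m_{q_i}^2$. A second choice
of pairs, disjoint from the first, gives $r_j'$ and $J'$. Comparison on $JJ'$ shows that
$r_j=r_j'$, so $r_j$ is regular on $K$. Since $J+J'=A$, the formula for $\ell_j(Y)$ holds for all $Y$.

Thus $\mathcal E_Y(p,q)=\int k'(p,q,\cdot)Y\eta$ with $k'$ rational on $C^3$. The vanishing for
$Y\in\m_p^2\m_q^2$ shows that $k'$ is zero at generic points of $K^1\times K^1\times K^1$. Hence
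$k'=0$, and the lemma follows.\hfill$\Box$

\end{document}
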